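# Exact and Asymptotic Enumeration of Circle Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circle graphs are the intersection graphs of chords of a circle. They contain the distance-hereditary graphs, and their exact numbers have so far been obtained only by exhaustive generation. We give explicit generating functions for labeled and unlabeled circle graphs, from which these numbers can be computed in polynomial time. We prove that there are asymptotically $e^{-3/2}(2n-1)!!/(4n)$ unlabeled circle graphs on $n$ vertices, and we determine the complete asymptotic expansion. The main step is a closed formula for the cycle index of the circle graphs that are prime for the split-decomposition. We also give the exact enumeration of parity graphs.

## Introduction

The split-decomposition of Cunningham [14] represents a connected graph by a unique tree whose internal nodes carry cliques, stars and *prime* graphs. Chauve, Fusy and Lumbroso [10] turned these trees into grammars and enumerated the distance-hereditary graphs, which are the graphs with no prime node. They asked whether larger classes could be treated, and mentioned parity graphs. Bahrani and Lumbroso then handled several subclasses [4], as well as cactus graphs, whose prime nodes are cycles [5]. They pointed to circle graphs as a harder case: the prime nodes of a circle graph are themselves circle graphs, so the decomposition does not reduce the problem to a simpler family.

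Circle graphs play the role for vertex-minors that planar graphs play for minors. By a theorem of Geelen, Kwon, McCarty and Wollan [18], a vertex-minor-closed class either contains all circle graphs or has bounded rank-width, in which case it has only exponentially many unlabeled members. The number of circle graphs is therefore the smallest superexponential growth that such a class can have. It is also the number of chord diagrams up to mutation, an equivalence arising in the theory of knot invariants [11].

Arratia, Bollobás, Coppersmith and Sorkin [3] noted the absence of an enumeration and counted circle graphs on up to 9 vertices. Danielsen and Parker [15] reached 12 vertices by exhaustive generation. Acan et al. [1] showed that encoding a circle graph requires $n\log_2 n-O(n)$ bits. The closest earlier result is due to Bassino, Bouvel, Féray, Gerin and Pierrot [6]. On the way to a graphon limit, they showed that a random chord diagram has a prime graph with probability tending to $e^{-3}$, which gives a lower bound of the right order. To our knowledge, neither an exact formula nor an asymptotic equivalent was known, with or without labels.

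### This paper.

We use the split-decomposition twice. We first apply it to chord diagrams, which are easy to count, and solve for the prime ones. A prime circle graph has essentially one diagram, so this yields the prime nodes. We then insert these nodes in a grammar for graphs.

This plan is borrowed from the enumeration of planar maps and planar graphs [21, 19]. Similar inversions were used by Walsh for unlabeled 3-connected graphs [22] and by Albert, Atkinson and Klazar for simple permutations [2]. In the unlabeled case the inversion must be carried out for every rotation and reflection of the circle. We show that all of these inversions can be done in closed form.

### Main results.

The exact enumeration of circle graphs is given by Theorems 1 and 3, and that of parity graphs by Theorem 2. Theorem 4 gives the asymptotic expansion for circle graphs to all orders. We state here three consequences.

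**Corollary 1** (Unlabeled circle graphs). *The number $g_n$ of unlabeled circle graphs on $n$ vertices can be computed in time polynomial in $n$. The sequence begins $1, 2, 4, 11, 34, 154, 978, 9497, 127954$, and*
$$g_n=e^{-3/2}\,\frac{(2n-1)!!}{4n}\Big(1-\frac{13}{4n}+O(n^{-2})\Big).$$

**Corollary 2** (Labeled circle graphs). *The number $\ell_n$ of circle graphs on $\{1,\dots,n\}$ can be computed in time polynomial in $n$, and*
$$\ell_n=e^{-2}\,n!\,\frac{(2n-1)!!}{4n}\Big(1-\frac{41}{12n}+O(n^{-2})\Big).$$

**Corollary 3** (Typical shape). *With probability $1-O(1/n)$, a uniform circle graph on $n$ vertices is obtained from a prime graph by giving some of its vertices one true twin, one false twin or one pendant neighbor. The numbers of these three additions converge to independent Poisson variables. Their means are $\frac12,\frac12,\frac12$ in the unlabeled case and $\frac14,\frac14,\frac12$ in the labeled case.*

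## 1. Definitions and Preliminaries

### 1.1 Split-decomposition trees.

A *split* of a connected graph is a partition of its vertices into two parts, each of size at least 2, such that the edges between the parts form a complete bipartite graph on their ends. A connected graph with at least five vertices and no split is *prime*.

In a *graph-labeled tree*, each internal node carries a graph, its *label*, with one vertex for each incident tree edge. The tree represents a graph on its leaves. Two leaves are adjacent if, at every node of the path between them, the two edges of the path are adjacent in the label.

The tree is *reduced* if its labels are prime graphs, cliques and stars with at least three vertices, no edge joins two cliques, and no edge joins the center of a star to an extremity of a star.

**Theorem** (Cunningham [14], in the form given by Gioan and Paul [20]). *Connected graphs on a given set of at least two vertices are in bijection with reduced trees on that set of leaves.*

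In particular, the automorphisms of a graph act on its tree. Every label is an induced subgraph of the graph. Every tree edge, and every division of the edges at a clique-node or star-node into two groups, defines a split if each side has at least two leaves.

A *rooted graph* is a connected graph with at least two vertices, one of which is distinguished and not counted in the size. Its *type* records what the root leaf is attached to: another leaf, a clique (type $K$), the center of a star (type $S_C$), an extremity of a star (type $S_X$), or a prime node. The *branches* at a node are the rooted graphs obtained by deleting the node and ending each of its edges in a new root.

### 1.2 Decomposable structures.

We use standard facts on species [7]. The *cycle index* of a class of graphs is
$$Z=\sum_n\frac1{n!}\sum_{H}\ \sum_{\pi\in\operatorname{Aut}H}p_1^{c_1(\pi)}p_2^{c_2(\pi)}\cdots,$$
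where $H$ ranges over the members on $\{1,\dots,n\}$ and $c_i(\pi)$ is the number of $i$-cycles of $\pi$. The derivative $Z'=\partial Z/\partial p_1$ corresponds to rooting. Attaching to each vertex an object counted by $F(z)$ gives the series $Z[F]=Z(F(z),F(z^2),\dots)$.

The *dissymmetry theorem* says that the number of trees in a class is the number with a marked vertex, plus the number with a marked edge, minus the number with a marked directed edge.

If $U(z)$ counts a class of connected graphs, their disjoint unions are counted by
$$G(z)=\exp\sum_{i\ge1}U(z^i)/i.\tag{1}$$

We write these identities, and those of Section 2, for unlabeled graphs. Their *labeled versions* are obtained by reading all series as exponential generating functions and replacing every term $F(z^i)$ with $i\ge2$ by zero.

### 1.3 Chord diagrams.

A *diagram* of size $n$ is a perfect matching of $\mathbb Z/2n$, drawn as chords between equally spaced points of a circle. Its graph has the chords as vertices and the crossings as edges. We call a diagram connected or prime when its graph is. There are $m_n=(2n-1)!!$ diagrams of size $n$, and we set
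$$M(w)=\sum_{n\ge0}m_nw^n,\qquad A(w)=\sum_{n\ge1}\frac{m_n}{2n}w^n .$$
All series are formal. The dihedral group of order $4n$ acts on the diagrams of size $n$. We need two known facts.

**Fact A** (Bouchet [9]; Gabor, Supowit and Hsu [16]). *Two diagrams with labeled chords that have the same prime graph differ by a rotation or a reflection.*

**Fact B** ([6, Proposition 5.5]). *If the graph of a connected diagram has a split, then the circle can be cut into consecutive arcs $I_1,I_2,I_3,I_4$ so that every chord has both ends in $I_1\cup I_3$ or both in $I_2\cup I_4$, with at least two chords of each kind.*

## 2. Trees with Prime Nodes

### 2.1 Grammar from the split-decomposition.

We first extend the grammars of [10] to an arbitrary family of prime nodes. For a series $Y$ without constant term, put
$$L(z)=\sum_{i\ge1}\frac{\mu(i)}i\log\big(1+Y(z^i)\big),\qquad K=Y-L,$$
where $\mu$ is the Möbius function. Thus $1+Y=\exp\sum_iL(z^i)/i$.

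**Theorem 1.** *Let $Z$ be the cycle index of a class of prime graphs. Consider the connected graphs whose prime labels all lie in this class. Their rooted series $Y$ and unrooted series $U$ are determined by*
$$Y=z+2K+\frac{Y^2}{1+Y}+Z'[Y],\tag{2}$$
$$U=(1+Y)(z+K)-YL+Z[Y].\tag{3}$$

*Proof.* Let $\mathcal Y$ be the class of rooted graphs. The conditions defining reduced trees give
$$\mathcal K=\mathrm{Set}_{\ge2}(\mathcal Y\setminus\mathcal K),\qquad \mathcal S_C=\mathrm{Set}_{\ge2}(\mathcal Y\setminus\mathcal S_C),$$
$$\mathcal S_X=(\mathcal Y\setminus\mathcal S_X)\times\mathrm{Set}_{\ge1}(\mathcal Y\setminus\mathcal S_C).$$
By the first two rules, both $\mathrm{Set}_{\ge1}(\mathcal Y\setminus\mathcal K)$ and $\mathrm{Set}_{\ge1}(\mathcal Y\setminus\mathcal S_C)$ are isomorphic to $\mathcal Y$. Hence $\mathcal K$ and $\mathcal S_C$ both have series $K$. By the third rule, the series $X$ of $\mathcal S_X$ satisfies $X=(Y-X)Y$. Summing over the five types gives (2). The $n$th coefficient of its right side involves only earlier coefficients of $Y$, so (2) determines $Y$.

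We now apply the dissymmetry theorem. Trees with a marked leaf, clique-node, star-node or prime node are counted respectively by
$$zY,\qquad K-\tfrac12\big(L^2+L(z^2)\big),\qquad (Y-X)K,\qquad Z[Y].$$
Trees with a marked directed edge are counted by $E=Y^2-K^2-2KX$. Two equal rooted graphs may be joined unless their type is $K$, so trees with a marked edge are counted by $\frac12(E+L(z^2))$. We combine these terms, use $L^2+Y^2-K^2=2YL$, and add $z$ for the one-vertex graph. This gives (3). ∎

### 2.2 Parity graphs.

A graph is a *parity graph* if any two induced paths with the same ends have lengths of the same parity. A connected graph is a parity graph exactly when its prime labels are bipartite [12].

Let $Z_B$ be the cycle index of connected bipartite graphs with at least two vertices. It is given explicitly by Gainer-Dewar and Gessel [17]. In the labeled case it reduces to
$$\tfrac12\log\sum_{i,j\ge0}\frac{2^{ij}p_1^{i+j}}{i!\,j!}-p_1 .$$

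**Theorem 2.** *The rooted and unrooted series of connected parity graphs are determined by*
$$Y=Z_B'[z+K],\qquad U=z+K+Z_B[z+K]-\tfrac12\big(Y^2+Y(z^2)\big).$$

*Proof.* Joining two bipartite labels along a tree edge gives a bipartite graph. So the reduced trees with only bipartite labels are exactly the trees of connected bipartite graphs.

Delete the clique-nodes from the tree of a parity graph, ending each cut edge in a leaf. Every remaining *piece* is the tree of a connected bipartite graph. Each vertex of a piece is an original leaf or carries a rooted graph of type $K$. The only restriction is that a two-vertex piece cannot carry two such graphs. Considering the piece of the root gives the first equation.

Pieces and clique-nodes alternate in a tree. Marking a piece, a clique-node or an edge of this tree gives respectively
$$Z_B[z+K]-\tfrac12\big(K^2+K(z^2)\big),\qquad K-\tfrac12\big(L^2+L(z^2)\big),\qquad KL .$$
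No automorphism reverses an edge, so $U-z$ is the sum of the first two series minus the third. ∎

## 3. Circle Graphs

Let $u,v$ be indeterminates. Define series $w=w(u)$ and $\theta=\theta(v,u)$ without constant term by
$$\frac{M(w)-1}{wM(w)^2}=1+u,\qquad \theta M(\theta)^2=2(1+v)^2\,wM(w)^2.\tag{4}$$

**Theorem 3.** *Circle graphs are enumerated by (1), (2) and (3), where $Z$ is the cycle index of prime circle graphs. This cycle index is*
$$Z=\sum_{d\text{ odd}}\frac{\varphi(d)}{2d}\Pi_d(p_d)+\sum_{d\text{ even}}\frac{\varphi(d)}{2d}\Pi_d(p_{d/2},p_d)+\frac{1+p_1}4\,Q(p_1,p_2).$$
*Here $\varphi$ is Euler's function, and*
$$\begin{aligned}
\Pi_d(u)&=A(dw)-\frac12\log\frac{M(w)-1}{w}+\varepsilon_d&&(d\text{ odd}),\\
\Pi_d(v,u)&=A(d\theta/2)-\log M(\theta)+\varepsilon_d&&(d\text{ even}),\\
Q(v,u)&=\frac{M(\theta)-1}{1+v}-M(w)+1-\frac{u(1+2v)}{1+u}.
\end{aligned}$$
*The corrections $\varepsilon_d$ vanish for $d\ge3$, and*
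$$\begin{aligned}
\varepsilon_1&=\frac12\Big(M(w)-1+2u-u^2-\frac u{1+u}\Big),\\
\varepsilon_2&=M(\theta)-(1+v)M(w)+v-\frac{uv(1+v)}{1+u}.
\end{aligned}$$

The proof occupies the rest of this section. We define the series combinatorially and then derive the formulas.

### 3.1 From graphs to diagrams.

Under a symmetry of order $d$, the orbit of a chord has size $d$ or $d/2$. We call it *long* or *short* accordingly. For a rotation, the short orbits consist of diameters and occur only when $d$ is even.

A diagram on $\mathbb Z/dN$ is *$d$-periodic* if it is invariant under $i\mapsto i+N$. Periodic diagrams are always counted with a factor $1/N$.

There are two conjugacy classes of reflections. The reflection $i\mapsto-1-i$ fixes no point. The reflection $i\mapsto-i$ fixes $0$ and $n$. In an invariant diagram these two points form the *axis chord*, to which we give weight 1. In both cases, every other fixed chord is perpendicular to the axis.

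Mark short orbits by $v$ and long orbits by $u$. Let $\Pi_d$ count prime $d$-periodic diagrams. Let $Q_0$ and $Q_1$ count prime diagrams invariant under $i\mapsto-1-i$ and $i\mapsto-i$ respectively.

**Lemma 1.** *The cycle index of prime circle graphs is given by the formula of Theorem 3, with the last term replaced by $\frac14Q_0(p_1,p_2)+\frac14p_1Q_1(p_1,p_2)$.*

*Proof.* If a nontrivial symmetry fixes every chord, the graph is a clique, a star or edgeless. So the dihedral group acts freely on labeled prime diagrams. By Fact A, a labeled prime circle graph therefore has exactly $4n$ labeled diagrams, and its automorphisms correspond bijectively to the symmetries of any of the underlying diagrams.

Hence $Z$ is a sum over pairs consisting of a prime diagram and one of its symmetries, each with factor $1/(4n)$. There are $\varphi(d)$ rotations of order $d$, all with the same invariant diagrams and orbits, and $4n=2dN$. There are $n$ reflections in each class. ∎

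A *share* is a pair of words $(\alpha,\beta)$, up to renaming of letters, such that $r\alpha r\beta$ describes a connected diagram with at least two chords. Here $r$ is a new letter, and each letter names the two ends of a chord. The size and type of the share are those of its graph rooted at $r$.

To *substitute* a share for a chord is to replace the two ends of the chord by $\alpha$ and $\beta$. The letters occurring in both words are the neighbors of $r$, and they inherit the crossings of the replaced chord. The other letters cross nothing outside the share. Substitution therefore realizes the joining of two graphs along a tree edge.

Versions of the next lemma appear in [11, 13].

**Lemma 2.** *In a connected diagram, the two sides of any edge of the reduced tree occupy four alternating nonempty arcs.*

*Proof.* We use induction on the size. The claim is clear for an edge at a leaf. If the tree has another edge, the graph has a split, and Fact B applies. Shrinking either pair of opposite arcs to a new chord gives two smaller connected diagrams.

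Join their trees at the new leaves. If the new edge is forbidden in a reduced tree, merge its ends into one clique or one star. The result is reduced, so it is the tree of the original graph. The new edge, if it survives, satisfies the claim. Any other edge comes from one of the smaller trees. Its side avoiding the new chord occupies two arcs there, and these remain arcs in the original diagram. ∎

At any node we may therefore shrink the two arcs of each branch to points. This gives a diagram of the label, which we call the *node diagram*. The original diagram is recovered from it by substituting uniquely determined shares.

Conversely, take a diagram of a prime graph, clique or star, and substitute shares whose types respect the conditions for reduced trees. The result is a connected diagram whose tree has this node. In particular, a connected graph is a circle graph exactly when its prime labels are. This proves the first sentence of Theorem 3.

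A symmetry that fixes a node permutes its arcs. It induces on the node diagram a reflection, or a rotation of the same order. In each orbit of chords of the node diagram, one share determines the others. This share is arbitrary for a long orbit. For a short orbit there are two cases that we need:

- A diameter reversed by a rotation must carry a *half-turn share*, meaning that $(\alpha,\beta)=(\beta,\alpha)$.
- A chord perpendicular to the axis must carry a *mirror share*, meaning that $(\alpha,\beta)=(\bar\beta,\bar\alpha)$.

Bars denote reversal, and equality is up to renaming. The letters fixed by this renaming give short orbits, and the exchanged pairs give long orbits.

**Remark.** The factor $1/N$ is compatible with substitution. Suppose that $N_0$ items per period are expanded into nonempty arcs with $N$ points in total. Count the resulting objects with both an origin among the $N$ points and an origin among the $N_0$ items. This shows that the factor $1/N$ on the results may be replaced by $1/N_0$ on the items. We use this for all periodic counts below.

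### 3.2 Connected symmetric diagrams.

Start from indeterminates $x,w$, write $M=M(w)$, and put
$$\xi=\frac1{1-x},\qquad \theta=2w\xi^2,\qquad s=xM,\qquad t=wM^2,$$
$$1+u=\frac{M-1}{t},\qquad 1+v=\frac{\xi M(\theta)}M.\tag{5}$$
The linear terms of $u$ and $v$ are $w$ and $x+w$, so $(x,w)\mapsto(v,u)$ is an invertible change of variables. The relations (4) hold, and
$$s=M-\frac{M(\theta)}{1+v}.\tag{6}$$

In arbitrary diagrams we give short and long orbits the weights $x$ and $w$. In connected diagrams and in shares we give them the weights $s$ and $t$. When no symmetry is imposed, each chord is a long orbit.

**Lemma 3.** *With these weights:*

(a) *Shares have series $u$.*

(b) *Half-turn shares and mirror shares both have series $v$.*

(c) *Connected diagrams invariant under $i\mapsto-1-i$ have series $v/(1+v)$.*

(d) *For $d\ge2$, connected $d$-periodic diagrams have series*
$$C_d=\begin{cases}A(dw)-\log M&(d\text{ odd}),\\ A(d\theta/2)+\log\xi-\log M&(d\text{ even}).\end{cases}$$

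*Proof.* Given one component of a diagram, each other component lies in a single gap between its consecutive points. Each gap can be filled by an arbitrary diagram.

(a) Consider the component of the point $0$. It has two gaps per chord, which gives the classical identity stating that connected diagrams have series $M-1$. Removing the chord at $0$ leaves a share or nothing.

(b) Count all diagrams containing the chord $\{0,n\}$, with weight 1, that are invariant under the half-turn, or under $i\mapsto-i$. In either case the other points form symmetric pairs, on which the diagram induces an involution. A fixed point of this involution lifts to one short orbit. A transposition lifts to a long orbit in two ways. The series is thus
$$R=\sum_{i,j\ge0}\binom{i+2j}{i}m_j\,x^i(2w)^j=\xi M(\theta).$$
The component of $\{0,n\}$ is invariant. If it has $N$ further pairs of points, it has $N+1$ symmetric pairs of gaps. So $R/M=1+v$ counts the possible components with weights $s,t$. The term 1 is the chord alone.

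(c) All invariant diagrams again have series $R$. A chord that crosses the axis equals or crosses its image. Hence the invariant components are exactly those with points on both sides of the axis.

On one side, no point $b$ of an invariant component lies between two points $a,a'$ of another component. Otherwise $a$, $b$, $a'$ and the image of $b$ would alternate. So the invariant components form a sequence along the axis, and the other components fill the gaps on each side. If $F$ is the required series, then $R=M/(1-F)$, and $F=v/(1+v)$.

(d) A $d$-periodic diagram induces an involution on $\mathbb Z/N$. A transposition lifts to a long orbit in $d$ ways. A fixed point lifts only for even $d$, and then to one short orbit. For odd $d$ the series of all periodic diagrams is therefore $A(dw)$. For even $d$ it is
$$\sum_{i+2j\ge1}\frac1{i+2j}\binom{i+2j}{i}m_j\,x^i(dw)^j=\log\xi+A(dw\xi^2).$$

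The convex hulls of the components are disjoint, and a component is invariant exactly when its hull contains the center of the circle. Filling the gaps shows that the diagrams with such a component contribute $C_d$.

In any other diagram, the components visible from the center cut the circle into consecutive blocks. Each block is a nonempty diagram that is not a concatenation of two nonempty diagrams. Every periodic arrangement of such blocks occurs. Blocks have series $1-1/M$, so these diagrams contribute $\sum_{k\ge1}(1-1/M)^k/k=\log M$. ∎

### 3.3 Grammar of shares.

We apply Lemma 2 to the node next to the root. By inspecting the diagrams of cliques and stars, we see that every share has exactly one factorization of each of the following forms:

- $(\alpha_1\cdots\alpha_k,\ \beta_1\cdots\beta_k)$, where $k\ge1$ and no share $(\alpha_i,\beta_i)$ has type $K$.
- $(\alpha_1\cdots\alpha_k,\ \beta_k\cdots\beta_1)$, where $k\ge1$ and no share $(\alpha_i,\beta_i)$ has type $S_C$.
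- $(\alpha'\alpha_0\beta',\ \alpha''\beta_0\beta'')$, where the share $(\alpha_0,\beta_0)$ does not have type $S_X$, and each of $(\alpha',\beta')$ and $(\alpha'',\beta'')$ is a share or empty.

These factorizations are nontrivial exactly for the types $K$, $S_C$ and $S_X$ respectively. In the third, $(\alpha_0,\beta_0)$ replaces the center of the star. The extremities on each side of the root have been gathered into one share by means of the second factorization.

**Lemma 4.** *The shares that avoid a given type have the following series.*

| | not $K$ | not $S_C$ | not $S_X$ |
|---|---|---|---|
| all shares | $\frac u{1+u}$ | $\frac u{1+u}$ | $\frac u{(1+u)^2}$ |
| half-turn shares | $\frac v{1+v}$ | $\frac{v-u}{1+u}$ | $\frac v{1+u}$ |
| mirror shares | $\frac{v-u}{1+u}$ | $\frac v{1+v}$ | $\frac v{1+u}$ |

*Proof.* Write $f$ for the entry sought. In the first row, the first two factorizations give $1+u=1/(1-f)$, and the third gives $u=f(1+u)^2$.

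The half-turn preserves the order of the factors in the first factorization and reverses it in the second. The mirror does the opposite. When the order is preserved, every factor is symmetric, so $1+v=1/(1-f)$. When it is reversed, we choose the first half of the sequence and possibly a symmetric middle factor, so $1+v=(1+u)(1+f)$.

In the third factorization, both symmetries preserve the central factor and exchange the other two. Hence $v=f(1+u)$. ∎

**The identity.** Shares of prime type have series $2\Pi_1'(u)$, and the share of size one has weight $t$. Subtracting the other types from $u$ gives
$$2\Pi_1'(u)=\frac u{(1+u)^2}-\frac{2u^2}{1+u}-t=\rho'(u)-t,\tag{7}$$
where $\rho(u)=2u-u^2-\frac u{1+u}-\log(1+u)$. From $t(1+u)=M-1$ and $t=wM^2$ we get
$$-t\,du=(M-1)\frac{dw}w+\Big(1-\frac2M\Big)dM .$$
Integrating (7) therefore yields
$$2\Pi_1(u)=2A(w)-2\log M+M-1+\rho(u).\tag{8}$$
Since $M^2(1+u)=(M-1)/w$, this is the formula for $\Pi_1$ in Theorem 3.

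**Reflections with an axis chord.** Mirror shares of prime type have series $Q_1(v,u)$, and the mirror share of size one has weight $s$. The same subtraction, with the last row of the table, gives
$$Q_1=\frac v{1+v}-\frac{u(1+2v)}{1+u}-s.\tag{9}$$
By (6), this equals $Q$.

### 3.4 Unrooting symmetric diagrams.

The remaining symmetries come with no distinguished chord. We decompose at the part of the tree that they fix. Recall that an automorphism of a tree either fixes a nonempty subtree, or reverses one edge and fixes no vertex.

**Reflections with no axis chord.** Take a connected invariant diagram of size at least 2, and suppose first that no tree edge is reversed. At a fixed edge, the reflection preserves each of the two arcs of one side and exchanges the two arcs of the other. Direct the edge toward the first side, which is the side whose arcs meet the axis.

The edge at a fixed leaf points away from the leaf. At most one edge points away from a fixed node, because the axis meets the circle only twice. So the fixed subtree has exactly one sink, and it is an internal node. It is the unique fixed node whose node diagram has no axis chord. We count according to its label.

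- A prime sink contributes $Q_0(v,u)$.
- A clique with $k\ge3$ chords has $\lfloor k/2\rfloor$ long orbits, and one short orbit if $k$ is odd. The value $k=2$ accounts exactly for the diagrams with a reversed edge, since the two sides of such an edge may have any common type except $K$. By Lemma 4, the total is
$$\sum_{j\ge1}\Big(\frac u{1+u}\Big)^j\Big(1+\frac{v-u}{1+u}\Big)=\frac{u(1+v)}{1+u}.$$
- In a star, the center is fixed and so is perpendicular to the axis. No extremity is fixed, since it would be parallel to the center. No extremity crosses the axis, since it would cross its image. There is thus one diagram for each $j\ge1$, with $j$ nested extremities on each side. The contribution is $uv/(1+u)$.

Adding the one-chord diagram and using Lemma 3(c), we obtain
$$\frac v{1+v}=s+Q_0+\frac{u(1+2v)}{1+u}.$$
Comparison with (9) gives $Q_0=Q_1=Q$.

**Rotations of order $d\ge3$.** If a rotation maps a tree edge to itself, the group it generates acts freely on the four arcs of that edge. So $d=4$ and the edge is reversed. Hence there is either exactly one fixed node or one reversed edge. The fixed node is not a star, whose center would be a fixed chord. Prime nodes contribute $\Pi_d$.

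For odd $d$, a clique has $j\ge1$ long orbits and $2j$ points per period. Cliques contribute
$$\sum_{j\ge1}\frac1{2j}\Big(\frac u{1+u}\Big)^j=\frac12\log(1+u).$$
For even $d$, a clique has $j$ short orbits and $j$ points per period. Cliques contribute
$$\sum_{j\ge1}\frac1j\Big(\frac v{1+v}\Big)^j=\log(1+v),$$
where for $d=4$ the term $j=1$ accounts for the reversed edge. Subtracting these series from $C_d$ and using (5) gives the stated formulas for $\Pi_d$.

**The half-turn.** A half-turn sends each of four alternating arcs to the opposite one, so it reverses no edge. The fixed subtree has one more vertex than it has edges. We may therefore count diagrams of size at least 2 by marking a fixed vertex and subtracting those with a marked fixed edge.

Let $\kappa,\sigma,\chi$ be the series of half-turn shares of types $K,S_C,S_X$, and put $a=v-\kappa=v/(1+v)$. The contributions are as follows.

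| marked object | series |
|---|---|
| leaf | $sv$ |
| prime node | $\Pi_2(v,u)$ |
| clique-node | $\sum_{j\ge3}a^j/j=\log(1+v)-a-a^2/2$ |
| star-node | $(v-\chi)\sigma$ |
| edge | $\frac12(v^2-\kappa^2-2\sigma\chi)$ |

For a star, the center is a diameter and serves as the origin. Its branch is counted by $v-\chi$, and the rest of the diagram is a share of type $S_C$. For an edge, there are two arcs per period, and we exclude the forbidden pairs of types.

We have $v^2-\kappa^2=2va-a^2$ and $a(1+v)=v$. Adding the one-chord diagram gives
$$C_2=s(1+v)+\Pi_2+\log(1+v)-v+v\sigma .$$
By Lemma 4, $\sigma=u(1+v)/(1+u)$. With Lemma 3(d), (5) and (6), this is the stated formula for $\Pi_2$. Lemma 1 now completes the proof of Theorem 3. ∎

**Remark.** Up to size $n$, only $Q$ and the $\Pi_d$ with $d\le2n$ contribute. Each is a series in at most two variables, obtained from $M$ and $A$ by a bounded number of arithmetic operations, compositions and reversions. Equation (2) then gives the coefficients of $Y$ one at a time. This takes polynomially many operations on rationals of polynomial length, which proves the algorithmic claims of Corollaries 1 and 2.

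## 4. Asymptotics

Our series diverge, so singularity analysis does not apply. We use instead the calculus of factorially divergent series due to Borinsky [8].

Let $\mathcal R$ be the set of real power series $f$ for which there is a Laurent series $f^\sharp=\sum_kc_kz^k$ such that, for every fixed $r$,
$$[z^n]f=\sum_{k<r}c_k\,m_{n-k}+O(m_{n-r}).$$
Thus $f^\sharp$ encodes the complete asymptotic expansion of the coefficients of $f$. We have $M^\sharp=1$, and $f^\sharp=0$ when $f$ converges. For $g=z+O(z^2)$, define an operator on Laurent series by
$$T_g\phi=\Big(\frac zg\Big)^{1/2}\exp\Big(\frac1{2z}-\frac1{2g}\Big)\,\phi(g).$$
It satisfies $T_hT_g=T_{g\circ h}$.

**Theorem** (Borinsky [8], with his parameters $\alpha=2$ and $\beta$ a half-integer). *The set $\mathcal R$ is a ring, and $(fg)^\sharp=f^\sharp g+fg^\sharp$. If $f,g\in\mathcal R$ and $g=z+O(z^2)$, then $f\circ g$ and the compositional inverse of $g$ belong to $\mathcal R$, and*
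$$(f\circ g)^\sharp=f'(g)\,g^\sharp+T_gf^\sharp .\tag{10}$$

Let $Y$, $U$ and $G$ be the series of rooted, connected and arbitrary circle graphs. Put
$$\psi(z)=\frac{M(z)-1}{zM(z)^2}-1=z+6z^2+50z^3+\cdots,$$
and define $\Omega=z+O(z^2)$ by $\psi(\Omega)=Y$.

**Theorem 4.** *In both the labeled and the unlabeled case, $U$ and $G$ belong to $\mathcal R$, and*
$$U^\sharp=\frac z2\Big(\frac\Omega z\Big)^{1/2}M(-\Omega)\exp\Big(\frac1{2z}-\frac1{2\Omega}\Big),\qquad G^\sharp=G\,U^\sharp .$$

### 4.1 The case of prime graphs.

**Lemma 5.** *We have $\Pi_1\in\mathcal R$ and $T_\psi\Pi_1^\sharp=zM(-z)$.*

*Proof.* Iterating the identity
$$\frac{m_{n-k}}{2n}=m_{n-k-1}-(2k+1)\frac{m_{n-k-1}}{2n}$$
shows that $A\in\mathcal R$ and $A^\sharp=zM(-z)$.

Write $M=M(z)$ and $t=zM^2$. Since $z(1+\psi)=M^{-1}-M^{-2}$, Borinsky's theorem gives $\psi\in\mathcal R$ and $t\psi^\sharp=2/M-1$. By (8), $\Pi_1\circ\psi\in\mathcal R$, and hence $\Pi_1\in\mathcal R$. Applying (10) to both sides of (8) gives
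$$2\Pi_1'(\psi)\psi^\sharp+2T_\psi\Pi_1^\sharp=2A^\sharp+1-\frac2M+\rho'(\psi)\psi^\sharp .$$
By (7), $\rho'(\psi)-2\Pi_1'(\psi)=t$. So all terms cancel except $2T_\psi\Pi_1^\sharp=2A^\sharp$. ∎

### 4.2 All circle graphs.

Fix $r\ge1$ and let $n>3r$. Call a connected graph on $n$ vertices *$r$-good* if its tree has a prime node all of whose branches have size at most $r$. This node is then unique. Let $Y_r$ be the truncation of $Y$ to degree $r$.

**Lemma 6.** *There are $O(m_{n-r})$ unlabeled connected circle graphs on $n$ vertices that are not $r$-good. In both the labeled and the unlabeled case,*
$$[z^n]U=\tfrac12[z^n]\Pi_1(Y_r)+O(m_{n-r}).$$

*Proof.* Suppose that no split has both sides larger than $r$. Direct each tree edge toward its larger side. A sink is a node whose branches all have size at most $r$. If it were a clique or a star, we could gather branches of total size between $r+1$ and $2r$, and obtain an excluded split. So the graph is $r$-good.

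A graph that is not $r$-good is therefore determined by two rooted circle graphs of sizes $k$ and $n-k$, both larger than $r$. There are at most $m_{k+1}$ rooted circle graphs of size $k$. The number of such graphs is thus at most
$$\sum_{k=r+1}^{n-r-1}m_{k+1}m_{n-k+1}=O(m_{n-r}).$$
Indeed, the two extreme terms are $O(m_{n-r})$, and by log-convexity each other term is $O(m_{n-r}/n)$. The bound also holds for the labeled series, where each isomorphism class has weight at most 1.

The $r$-good graphs are counted by $[z^n]Z[Y_r]$. In the labeled case this is exactly $\frac12[z^n]\Pi_1(Y_r)$. In the unlabeled case we must bound the contribution of nontrivial symmetries.

Fix a symmetry of order $d\ge2$ on at most $2n$ points. As in Lemma 3, an invariant diagram is given by an involution on $N\le2n/d$ elements, with $d$ choices per transposition. There are at most $2^N(dN)^{N/2}\le2^n(2n)^{n/2}$ such diagrams. There are $O(n^2)$ symmetries to consider, and each monomial of $Z$ contributes at most $Y_r(1)^n$ after substitution. The total is $2^{O(n)}n^{n/2}=O(m_{n-r})$. ∎

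*Proof of Theorem 4.* Since $Y_r$ is a polynomial, (10) gives $(\Pi_1\circ Y_r)^\sharp=T_{Y_r}\Pi_1^\sharp$. This series agrees with $T_Y\Pi_1^\sharp$ to any prescribed order once $r$ is large. As $r$ is arbitrary, Lemmas 5 and 6 show that $U\in\mathcal R$ and
$$U^\sharp=\tfrac12T_Y\Pi_1^\sharp=\tfrac12T_\Omega T_\psi\Pi_1^\sharp=\tfrac12T_\Omega\big(zM(-z)\big).$$
This is the first formula.

The $n$th coefficient of $\sum_{i\ge2}U(z^i)/i$ is at most $n\,m_{\lfloor n/2\rfloor}$. This series therefore lies in $\mathcal R$ and has zero expansion. Applying (10) to (1) gives $G^\sharp=GU^\sharp$. ∎

*Proof of Corollaries 1 and 2.* In the unlabeled case,
$$Y=z+3z^2+11z^3+\cdots,\qquad \Omega=z-3z^2-3z^3+\cdots,$$
so Theorem 4 gives $G^\sharp=\frac12e^{-3/2}\big(z-\frac{15}2z^2+\cdots\big)$. In the labeled case,
$$Y=z+2z^2+\tfrac{19}3z^3+\cdots,\qquad \Omega=z-4z^2+\tfrac{13}3z^3+\cdots,$$
so $G^\sharp=\frac12e^{-2}\big(z-\frac{47}6z^2+\cdots\big)$. It remains to use $m_{n-1}=m_n/(2n-1)$ and $m_{n-2}=m_{n-1}/(2n-3)$. ∎

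*Proof of Corollary 3.* By Theorem 4 and Lemma 6, the graph is connected and 2-good with probability $1-O(1/n)$. The branches of size 2 have type $K$, $S_C$ or $S_X$. These correspond respectively to a true twin, a false twin and a pendant neighbor.

Mark the three types by $q_1,q_2,q_3\in[0,1]$. This replaces $Y_2$ by $z+cz^2$, where $c=q_1+q_2+q_3$ in the unlabeled case and $c=\frac12q_1+\frac12q_2+q_3$ in the labeled case. The bounds on nontrivial symmetries still hold.

The operator $T_{z+cz^2}$ multiplies leading coefficients by $e^{c/2}$. Hence the joint probability generating function tends to $e^{(c-c_0)/2}$, where $c_0$ is the value of $c$ at $q_1=q_2=q_3=1$. This is the generating function of the stated Poisson law. ∎

## 5. Comparison with Exhaustive Enumeration

Expanding the formulas of Theorem 3 gives
$$2\Pi_1'(u)=22u^4+186u^5+2720u^6+44000u^7+810702u^8+\cdots,$$
$$Q=(6v+12v^2+4v^3)u^2+(8+72v+224v^2+288v^3+160v^4+32v^5)u^3+\cdots.$$
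The cycle index of prime circle graphs begins
$$Z=\Big(\tfrac{11}{10}p_1^5+\tfrac32p_1p_2^2+\tfrac25p_5\Big)+\Big(\tfrac{31}4p_1^6+\tfrac{21}4p_1^2p_2^2+\tfrac73p_2^3+\tfrac12p_3^2+\tfrac16p_6\Big)+\cdots.$$
The first bracket accounts for the 5-cycle, the house and the gem. Theorem 1 then gives the following numbers of unlabeled circle graphs.

| vertices | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| prime | 0 | 0 | 0 | 3 | 16 | 125 | 1493 | 23073 |
| rooted | 1 | 3 | 11 | 58 | 404 | 4020 | 54014 | 914314 |
| connected | 1 | 2 | 6 | 21 | 110 | 789 | 8336 | 117283 |
| all | 2 | 4 | 11 | 34 | 154 | 978 | 9497 | 127954 |

The last two rows agree with the values found by exhaustive generation in [15]. As a check on the asymptotics, Lemma 5 gives $\Pi_1^\sharp=e^{-3}z+\cdots$, which recovers the proportion $e^{-3}$ of prime diagrams from [6].

## 6. Conclusion

The approach of [10] extends to both parity graphs and circle graphs. For circle graphs it gives exact counts in polynomial time, complete asymptotic expansions, and the typical shape of the decomposition tree. In that tree, one prime node is adjacent to all but a bounded number of the leaves.

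Two related questions are left open. Our formula for unlabeled parity graphs uses the full cycle index of bipartite graphs, so it does not give a polynomial-time algorithm. Danielsen and Parker [15] also tabulated circle graphs up to local complementation. Counting those classes would require a version of Section 3 in which chord diagrams are replaced by 4-regular multigraphs.
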